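\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Exact thermodynamic bounds on the Fano factor of discriminatory networks with finite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest Fano factor that a discriminatory network with irreversible catalysis can reach. It depends on the error fraction, the reversible entropy production per product, the number $m$ of states in which catalysis can leave the enzyme, and the number $n$ of reversible steps that can precede catalysis. The bound holds for arbitrary topology, is optimal for all values of these four quantities, and strictly improves the bound of Berx and Proesmans for every finite dissipative network. It is governed by the two fractions with denominator at most $m$ that enclose the accuracy of the enzyme, and it is reached by a network with two production cycles. As applications we obtain closed-form Pareto fronts for the multi-stage Michaelis--Menten scheme, its variant with correlated products, and multi-stage kinetic proofreading.
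\end{abstract}

\section{Introduction}

Polymerases, ribosomes and receptors must tell a correct substrate from close competitors, and they spend free energy to do so \cite{Hopfield,Ninio}. Their output is also noisy. The usual measure of this noise is the Fano factor, the variance of the number of products divided by its mean. It is accessible in single-molecule experiments and carries information about hidden kinetic steps \cite{Moffitt}.

Two kinds of limit on the Fano factor are well established. An enzyme that restarts from one state and has $M$ states in its cycle has a Fano factor of at least $1/M$ \cite{Aldous}. The thermodynamic uncertainty relation (TUR) gives a limit in terms of dissipation \cite{Barato,Gingrich}, and has been extended to unidirectional transitions \cite{Pal}. From this extension, Berx and Proesmans \cite{Berx} obtained for the correct ($R$) and wrong ($W$) products of any discriminatory network
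\begin{equation}\label{eq:old}
\F_R\geq\zeta\equiv\frac{1-\eta}{1+\Delta\sigma/2},\qquad \F_W\geq\frac{\eta}{1+\Delta\sigma/2}.
\end{equation}
Here $\eta$ is the error fraction and $\Delta\sigma$ is the reversible entropy production per product, in units of $k_{\rm B}$. Their numerical Pareto fronts depart from eq.~\eqref{eq:old} as $\zeta$ decreases. For an enzyme that remembers its last product, they also found an abrupt change of the optimal design.

Other refinements of the TUR do not determine these fronts. The affinity- and topology-dependent bound \cite{BaratoFano,Pietzonka} concerns reversible networks and uses the smallest positive affinity per step among their cycles. Other relations require the dynamical activity \cite{Vo} or the fluxes of individual transitions \cite{Shiraishi}. Recent bounds for general counting observables \cite{Coghi,Buschmann} do not depend on the structure of the network. None of these describes how the memory of an enzyme limits its precision.

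In this work we solve the Pareto problem exactly over all networks of given memory and depth. The reduction to production routes uses the Cram\'er--Rao method \cite{Dechant,Hasegawa} and the cycle decomposition of ref.~\cite{Pietzonka}. The main new step is to find the most regular pattern of correct and wrong products that $m$ states can generate. Without a limit on memory, Sturmian sequences solve related problems with convex costs \cite{Hajek,Jenkinson}. We prove a finite-memory counterpart, construct networks that saturate the resulting bound, and apply it to the three schemes of ref.~\cite{Berx}.

\section{Thermodynamic uncertainty relations}

Consider a finite irreducible Markov jump process in its steady state $P$. A transition $e$ leads from state $e^-$ to state $e^+$ with rate $k_e$ and carries the flux $\phi_e=k_eP_{e^-}$. Each transition either belongs to a reversible pair or is an irreversible catalysis step that releases one product, $R$ or $W$. The product fluxes $\J_R$ and $\J_W$ are positive, with sum $\J$, and $\eta=\J_W/\J$.

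We orient each reversible pair along its net current $j=\phi_+-\phi_-\geq0$ and write $A=\ln(\phi_+/\phi_-)$. The reversible entropy production is $\sigma_{\rm rev}=\sum jA$, and $\Delta\sigma=\sigma_{\rm rev}/\J$. If $X_R$ counts the correct products in a time $\tau$, then $\F_R=\Var(X_R)/\avg{X_R}$, and likewise for $W$. We abbreviate
\begin{equation}
\rho=1-\eta,\qquad\alpha=\Delta\sigma/2 .
\end{equation}

Call a state \emph{free} if some catalysis step ends in it. Two integers describe the structure of the network.
\begin{itemize}
\item It has \emph{memory} $m$ if there are at most $m$ free states.
\item It has \emph{depth} $n\geq1$ if every self-avoiding path of reversible transitions, from a free state to the starting state of a catalysis step, has at most $n$ steps.
\end{itemize}
The number of other states and the topology are arbitrary. The depth will enter through the increasing concave function
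\begin{equation}\label{eq:N}
N(a)=1+n\tanh(a/n),\qquad a\geq0 .
\end{equation}
When the depth is not restricted, we write $n=\infty$ and $N(a)=1+a$.

\subsection{Reduction to production routes}

Let $d_e=1$ on catalysis steps that release $R$, and $d_e=0$ on all other transitions. For a function $g$ on the states, put
\begin{equation}\label{eq:G}
w_e=d_e+g(e^+)-g(e^-),\qquad G=\sum_e\phi_ew_e^2 .
\end{equation}
Choose $g$ to minimise $G$. The conditions $\partial G/\partial g(x)=0$ state that the flow $\phi_ew_e$ is conserved at every state. For small $\theta$, the rates $k_e(1+\theta w_e)$ therefore have the same steady state $P$. At $\theta=0$ the Fisher information of a stationary trajectory is $\tau G$. By conservation, $\partial_\theta\avg{X_R}=\tau\sum_ed_e\phi_ew_e=\tau G$ as well. The Cram\'er--Rao inequality gives, for every $\tau$,
\begin{equation}\label{eq:CR}
\F_R\geq G/\J_R .
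\end{equation}

The net currents and the catalysis fluxes together form a conserved flow. It is a sum, with positive weights, of self-avoiding cycles that follow the direction of the flow \cite{Pietzonka}. We discard the cycles without catalysis and cut the others after each catalysis step. The pieces will be called \emph{routes}. A route $\gamma$ starts in a free state, takes at most $n$ reversible steps, and ends with one catalysis step.

Each route inherits the weight $\lambda_\gamma$ of its cycle. The routes through a catalysis step carry its entire flux, and those through a reversible pair carry at most its current $j$. Hence $\lambda_\gamma/\J$ is a probability distribution. Until eq.~\eqref{eq:main}, brackets denote its averages.

For a route, let $2a$ be the sum of $A$ over its reversible steps, and let $d\in\{0,1\}$ be the value of $d_e$ on its catalysis step. Let $U$ and $U'$ be the values of $g$ at its two ends. The sum of $w_e$ along the route is
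\begin{equation}\label{eq:v}
v=d+U'-U .
\end{equation}
Because the routes come from closed cycles, $U$ and $U'$ have the same distribution, supported on at most $m$ values. Moreover $\avg{v}=\avg{d}=\rho$ and $\avg{a}\leq\alpha$.

A reversible pair with $j>0$ contributes $j\coth(A/2)w_e^2$ to $G$. Along one route, the Cauchy--Schwarz inequality and the concavity of $\tanh$ give
\[
w_{\rm cat}^2+\sum_{\rm rev}\coth(A/2)\,w_e^2\;\geq\;\frac{v^2}{1+\sum_{\rm rev}\tanh(A/2)}\;\geq\;\frac{v^2}{N(a)} .
\]
Summing over routes and using eq.~\eqref{eq:CR}, we find
\begin{equation}\label{eq:routes}
\rho\,\F_R\geq\Big\langle\frac{v^2}{N(a)}\Big\rangle .
\end{equation}
The function $v^2/N(a)$ is jointly convex, so Jensen's inequality already yields
\begin{equation}\label{eq:jensen}
\F_R\geq\rho/N(\alpha)\geq\zeta .
\end{equation}
This last step ignores that a finite memory generally prevents $v$ from being constant. We now find how narrow its distribution can be.

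\subsection{The most regular pattern with $m$ free states}

Among the reduced fractions in $[0,1]$ with denominator at most $m$, take the two consecutive ones with
\begin{equation}
\frac pq\leq\rho<\frac{p'}{q'} .
\end{equation}
Such Farey neighbours satisfy $p'q-pq'=1$ and $q+q'>m$ \cite{Hardy}. Put $\delta=q\rho-p$ and $\delta'=p'-q'\rho$, so that
\begin{equation}\label{eq:farey}
q'\delta+q\delta'=1,\qquad p'\delta+p\delta'=\rho .
\end{equation}
We split the indices $0,\dots,m$ into three groups $\I_\kappa$, with sizes $L_\kappa$ and associated numbers $f_\kappa$:
\begin{equation}\label{eq:groups}
\begin{array}{lll}
\I_+=\{0,\dots,m-q\}, & L_+=m+1-q, & f_+=\delta,\\[2pt]
\I_0=\{m+1-q,\dots,q'-1\},\quad & L_0=q+q'-m-1,\quad & f_0=\delta+\delta',\\[2pt]
\I_-=\{q',\dots,m\}, & L_-=m+1-q', & f_-=\delta' .
\end{array}
\end{equation}
The middle group may be empty. By eq.~\eqref{eq:farey}, the weights $\mu_\kappa=L_\kappa f_\kappa$ sum to one. Call $(v_+,v_0,v_-)$ \emph{admissible} if its entries are non-negative and
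\begin{equation}\label{eq:adm}
L_0v_0+L_-v_-=p,\qquad L_0v_0+L_+v_+=p' .
\end{equation}
Every admissible triple has $\sum_\kappa\mu_\kappa v_\kappa=\rho$. We claim that, for every convex function $H:\mathbb R\to\mathbb R$,
\begin{equation}\label{eq:key}
\avg{H(v)}\;\geq\;\min_{\rm admissible}\;\sum_\kappa\mu_\kappa H(v_\kappa).
\end{equation}
If $\delta=0$, then $\mu_+=0$ and $v_0=v_-=\rho$ is allowed, so eq.~\eqref{eq:key} is Jensen's inequality. For $\delta>0$ the proof has three steps.

\paragraph{Step 1: passing to a rotation.}
This is a form of monotone transport on the circle \cite{Delon}. Define
\[
\Gamma(z)=\avg{\lfloor U+z\rfloor},\qquad Q(t)=\inf\{z:\Gamma(z)>t\}.
\]
Both are non-decreasing, right-continuous step functions. Each increases by one when its argument does, and has at most $m$ jumps per period.

Write $y_+=\max(y,0)$. For real $u,u'$ one has $(u'-u)_+=\int_0^1(\lfloor u'+z\rfloor-\lfloor u+z\rfloor)_+\,dz$. Apply this to eq.~\eqref{eq:v} and move the average inside the positive part. Since $d$ is an integer and $U'$ is distributed as $U$, we obtain for every real $c$
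\[
\avg{(v-c)_+}\geq\int_0^1\big(\rho+\Gamma(z-c)-\Gamma(z)\big)_+dz=\int_0^1\big(Q(t)-Q(t-\rho)-c\big)_+dt .
\]
The two integrals are equal because both measure the region $\Gamma(z)<t<\Gamma(z-c)+\rho$, modulo the translation $(z,t)\mapsto(z+1,t+1)$. Up to a null set, this region is $Q(t-\rho)+c<z<Q(t)$.

The periodic function $\omega(t)=Q(t+\rho)-Q(t)$ has mean $\rho$, as does $v$. On a bounded interval, $H$ is a uniform limit of affine functions plus positive combinations of the functions $(\,\cdot\,-c)_+$. It follows that
\begin{equation}\label{eq:rot}
\avg{H(v)}\geq\int_0^1H(\omega(t))\,dt .
\end{equation}

\paragraph{Step 2: aligning the jumps.}
Let $t_1,\dots,t_m$ be the positions of the jumps of $Q$ on the circle $\mathbb R/\mathbb Z$, allowing jumps of zero height. The value $\omega(t)$ is the total height of the jumps in $(t,t+\rho]$. Its breakpoints are thus among the points $t_l$ and $t_l-\rho$. Call two jumps \emph{linked} if their positions differ by $0$ or $\pm\rho$ on the circle.

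If the links do not connect all jumps, rotate one connected component rigidly. Until a new link forms, no moving breakpoint meets a fixed one. The successive values of $\omega$ then stay the same, and the lengths of the intervals on which they are taken are affine in the displacement. The integral in eq.~\eqref{eq:rot} is therefore affine too, and in one of the two directions it does not increase. Move in that direction until a new link forms, which happens within one turn.

After at most $m-1$ such moves, all jumps are connected. Up to a choice of origin, they then lie among the points $x_1,\dots,x_m$, where $x_i=i\rho\bmod1$. The breakpoints of $\omega$ lie among $x_0,\dots,x_m$.

\paragraph{Step 3: three distances.}
For $i\in\I_\kappa$, consider the arc $[x_i,x_i+f_\kappa)$. It ends at $x_{i+q}$, $x_{i+q-q'}$ or $x_{i-q'}$ for $\kappa=+,0,-$, respectively. This rule permutes the indices $0,\dots,m$. Each cycle of the permutation covers the circle at least once, while the lengths of all arcs sum to one. Hence the arcs tile the circle, which is the three-distance theorem \cite{Sos,Alessandri}. The function $\omega$ is constant on each arc, with value $\omega(x_i)=Q((i+1)\rho)-Q(i\rho)$.

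With $y=(m+1-q)\rho$, telescoping gives
\begin{equation}\label{eq:tele}
\sum_{i\in\I_+\cup\I_0}\omega(x_i)=p'+Q(-\delta')-Q(0)=p',\qquad
\sum_{i\in\I_0\cup\I_-}\omega(x_i)=p+Q(y+\delta)-Q(y)=p .
\end{equation}
Indeed, $Q$ has no jump in $(-\delta',0]$, because the arc starting at $x_{q'}$ ends at $x_0$, which carries no jump. It has none in $(y,y+\delta]$ either. If $L_0>0$, the arc starting at $y$ has length $\delta+\delta'$. If $L_0=0$, two consecutive arcs starting at $y$ have lengths $\delta'$ and $\delta$ and meet at $x_0$.

Let $v_\kappa$ be the mean of $\omega(x_i)$ over $i\in\I_\kappa$, with any $v_0\geq0$ if $\I_0$ is empty. By eq.~\eqref{eq:tele} this triple is admissible. Jensen's inequality within each group gives $\int_0^1H(\omega)\,dt\geq\sum_\kappa\mu_\kappa H(v_\kappa)$, which proves eq.~\eqref{eq:key}.

\subsection{The bound on the Fano factors}

We now distribute the entropy production over the three groups. Define
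\begin{equation}\label{eq:Phi}
\Phi_{m,n}(\eta,\Delta\sigma)=\frac1\rho\,\min\Big\{\sum_\kappa\mu_\kappa\frac{v_\kappa^2}{N(a_\kappa)}\;:\;v\text{ admissible},\ \ a_\kappa\geq0,\ \ \sum_\kappa\mu_\kappa a_\kappa=\alpha\Big\}.
\end{equation}
This is a convex minimisation in at most three independent variables, however large the network. At fixed $\eta$, its value $\Psi(\alpha)=\rho\,\Phi_{m,n}$ is convex and non-increasing in $\alpha$.

For $\alpha>0$, let $-s\leq0$ be a subgradient of $\Psi$ at $\alpha$. The function $H(v)=\inf_{a\geq0}[v^2/N(a)+sa]$ is convex, being a partial minimum of a jointly convex function. Equations~\eqref{eq:routes} and \eqref{eq:key}, with $\avg a\leq\alpha$, give
\[
\rho\,\F_R+s\alpha\;\geq\;\avg{H(v)}\;\geq\;\inf_{\alpha'\geq0}\,[\Psi(\alpha')+s\alpha']\;=\;\Psi(\alpha)+s\alpha .
\]
For $\alpha=0$ every route has $a=0$, and we use $H(v)=v^2$ instead. The same argument applies with $R$ and $W$ exchanged. We arrive at our main result: every network of memory $m$ and depth $n$ satisfies, at every observation time,
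\begin{equation}\label{eq:main}
\boxed{\;\F_R\geq\Phi_{m,n}(\eta,\Delta\sigma),\qquad\F_W\geq\Phi_{m,n}(1-\eta,\Delta\sigma).\;}
\end{equation}
Jensen's inequality in eq.~\eqref{eq:Phi} gives $\Phi_{m,n}\geq\rho/N(\alpha)$. For finite $n$ and $\Delta\sigma>0$, eq.~\eqref{eq:main} is therefore strictly stronger than eq.~\eqref{eq:old}.

The derivation of eq.~\eqref{eq:jensen} also applies when both products are counted, with $\avg v=1$. Their joint Fano factor obeys $\F_P\geq1/N(\alpha)$. For $\F_P<1$ this gives
\begin{equation}
\Delta\sigma\geq2n\,\mathrm{artanh}\frac{1/\F_P-1}{n},
\end{equation}
which sharpens the estimate $\Delta\sigma\geq2(1/\F_P-1)$ of ref.~\cite{Berx}.

\subsection{Networks that saturate the bound}

We next show that eq.~\eqref{eq:main} cannot be improved. \emph{For all $m$, $n$, $0<\eta<1$ and $\Delta\sigma>0$, the infimum of the long-time $\F_R$ over networks with these data is exactly $\Phi_{m,n}(\eta,\Delta\sigma)$.} It suffices to treat finite $n$, since $\Phi_{m,n}$ decreases to $\Phi_{m,\infty}$ as $n\to\infty$.

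Suppose that $\delta>0$. Take free states $E_1,\dots,E_m$, and set $E_0\equiv E_{q'}$ and $E_{m+1}\equiv E_{m+1-q}$. For $i=0,\dots,m$, connect $E_i$ to $E_{i+1}$ by a branch of $n$ reversible steps through $n$ new bound states, followed by catalysis. Branch $i$ releases $R$ if $\lfloor i\rho\rfloor-\lfloor(i-1)\rho\rfloor=1$, and $W$ otherwise. This is a segment of the Sturmian sequence of density $\rho$, closed up as in its Rauzy graph \cite{Alessandri}.

The network has two production cycles, $\I_+\cup\I_0$ and $\I_0\cup\I_-$, with $q'$ and $q$ branches. Equation~\eqref{eq:tele}, applied to $Q(t)=\lfloor t-\rho\rfloor$, shows that they release $p'$ and $p$ correct products. Let them carry the currents $\delta$ and $\delta'$. A branch in $\I_\kappa$ then carries $f_\kappa$, and eq.~\eqref{eq:farey} gives $\J=1$ and $\J_R=\rho$. If $\delta=0$, we use the second cycle alone: a ring of $q$ branches, $p$ of which release $R$.

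Take a minimiser of eq.~\eqref{eq:Phi}. We may assume that all $a_\kappa>0$, since an arbitrarily small shift towards $a_\kappa=\alpha$ changes the value arbitrarily little. On a branch with data $(f,v,a)$, put $b=\tanh(a/n)$ and $N=1+nb$, and choose
\begin{equation}\label{eq:design}
\phi_\pm=\frac f2\Big(\frac1b\pm1\Big),\qquad w_{\rm rev}=\frac{vb}{N},\qquad w_{\rm cat}=\frac vN .
\end{equation}
Here $\phi_\pm$ and the forward increment $w_{\rm rev}$ refer to each of its reversible steps. The increments along the branch sum to $v$. By eq.~\eqref{eq:adm} they have the correct sum around both cycles, so they derive from a function $g$ as in eq.~\eqref{eq:G}. The branch contributes $2fa$ to $\sigma_{\rm rev}$ and $fv^2/N$ to $G$. Thus $\Delta\sigma$ has the required value, and $G$ is the objective in eq.~\eqref{eq:Phi}.

It remains to choose the occupations. Put $\pi_x=\sum_{e:\,e^-=x}\phi_ew_e$, so that $\sum_x\pi_x=\J_R$. The contributions of a branch to $\pi$ are
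\begin{equation}\label{eq:occ}
\frac{fv(1+b)}{2N}\ \text{ at its initial and last bound states},\qquad\frac{fvb}{N}\ \text{ at each state between them},
\end{equation}
where the initial state is the free state from which it starts. In particular $\pi_x\geq0$.

For any positive probability vector $P$, the rates $k_e=\phi_e/P_{e^-}$ realise the prescribed fluxes with steady state $P$. They therefore give the prescribed $\eta$ and $\Delta\sigma$. By irreducibility, the linear system
\begin{equation}\label{eq:poisson}
\sum_{e:\,e^-=x}\phi_ew_e=\J_RP_x
\end{equation}
determines a function $g$ up to a constant, and its increments are affine in $P$. For this $g$, the process $X_R(\tau)+g(x_\tau)-\J_R\tau$, with $x_\tau$ the current state, is a martingale with jumps $w_e$. Its variance grows at the rate $G$, so that $\F_R\to G/\J_R$ as $\tau\to\infty$. Letting $P\to\pi/\J_R$ recovers the increments \eqref{eq:design} and proves the claim. The optimality of the bound on $\F_W$ follows by exchanging the labels.

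\subsection{Closed forms}

If only the memory is known, the minimisation in eq.~\eqref{eq:Phi} can be done explicitly. With
\[
r_0=\frac{L_0}{\delta+\delta'},\qquad r_-=\frac{L_-}{\delta'},\qquad r_+=\frac{L_+\delta+\alpha}{\delta^2},\qquad K=r_0r_-+r_0r_++r_-r_+,
\]
the result is
\begin{equation}\label{eq:closed}
\Phi_{m,\infty}=\begin{cases}\zeta, & \zeta\leq p/q,\\[4pt]
\dfrac{r_+p^2+r_-p'^2+r_0(p'-p)^2}{\rho K}>\zeta, & \zeta>p/q .\end{cases}
\end{equation}
Thus eq.~\eqref{eq:old} is the best bound on $\F_R$ at memory $m$ if and only if some fraction with denominator at most $m$ lies in $[\zeta,1-\eta]$.

To prove eq.~\eqref{eq:closed}, note that the Cauchy--Schwarz inequality gives $\Phi_{m,\infty}\geq\zeta$. Equality holds precisely when $v_\kappa=\zeta(1+a_\kappa)$ on all groups of positive weight. By eq.~\eqref{eq:adm}, this requires $\zeta\leq p/q$. Conversely, if $\zeta\leq p/q$, take $v_0=v_-=p/q$, which forces $v_+>p/q$. Then $a_\kappa=v_\kappa/\zeta-1$ is feasible and gives equality.

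For $\zeta>p/q$, set $a_0=a_-=0$ and $a_+=\alpha/\mu_+$. Minimising the resulting quadratic form subject to eq.~\eqref{eq:adm} gives the second line of eq.~\eqref{eq:closed}. With $\bar v=v_+/(1+a_+)$, the minimiser satisfies
\[
f_0v_0=f_-v_-+f_+\bar v,\qquad KL_-v_-=r_-\,[\,r_+p-r_0(p'-p)\,],
\]
where the first relation defines $v_0$ if $L_0=0$. By convexity, this point solves eq.~\eqref{eq:Phi} provided $0\leq v_-\leq v_0\leq\bar v$, since then no transfer of dissipation away from group $+$ lowers the objective.

We check these inequalities. Clearly $v_-\geq0$ if $p'\leq p$. Otherwise it follows from
\[
\delta\,[\,r_+p-r_0(p'-p)\,]\geq L_+p-L_0(p'-p)=L_-p'-1\geq0 .
\]
Next, $v_0$ is a weighted mean of $v_-$ and $\bar v$, and $p/q$ is a weighted mean of $v_0$ and $v_-$. If $\bar v<v_-$, we would have $\bar v\leq v_0\leq p/q$, and hence
\[
\rho=\delta'p+\delta L_0v_0+(\mu_++\alpha)\bar v\leq(1+\alpha)\,p/q .
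\]
This contradicts $\zeta>p/q$ and completes the proof.

As an illustration, take $\eta=2/5$ and $\Delta\sigma\to0$, where the depth is irrelevant. The smallest Fano factors for $m=1,2,3,4,5$ are $1$, $2/3$, $13/21$, $11/18$ and $3/5$. Equation~\eqref{eq:old} gives $3/5$ throughout.

Accurate enzymes have $\eta<1/m$. The fractions enclosing $\rho$ are then $(m-1)/m$ and $1/1$. The optimal enzyme runs an error-free loop, and follows each error by $m-1$ correct products before it returns to that loop. For the wrong products the fractions are $0/1$ and $1/m$, so that $L_0=0$, $v_-=0$, $v_+=1/m$ and $\mu_+=m\eta$. This gives
\begin{equation}
\F_W\geq\frac1m\Big[1+n\tanh\frac{\Delta\sigma}{2nm\eta}\Big]^{-1}\geq\frac{\eta}{m\eta+\Delta\sigma/2}.
\end{equation}
Measurements of $\eta$, $\Delta\sigma$ and $\F_W$ can thus bound the memory of an enzyme from below.

\section{Biochemical applications}

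For a given scheme, we mean by its front the lower boundary of the closure of the attainable long-time values of $\F_R$. Two remarks let us transfer the construction above to the schemes of ref.~\cite{Berx}.

First, transitions that the construction does not use can be restored with a vanishing rate of entry into them. The zero eigenvalue of the rate matrix stays simple, so $\eta$ and $\F_R$ change continuously. The added entropy production tends to zero.

Second, these schemes usually assign the same rate to all catalysis steps. This requires the occupation of the last bound state of each branch to be proportional to its current $f$. A branch with $a\to0$ can be adjusted for this purpose. Put $\xi=e^{-2a/n}$, choose a real number $B$, and replace the increments in eq.~\eqref{eq:design} by
\begin{equation}\label{eq:tune}
w_l=\xi^{l-1}(1-\xi)\frac Bf\quad(l=1,\dots,n),\qquad w_{\rm cat}=v-(1-\xi^n)\frac Bf .
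\end{equation}
The branch then contributes $B$ to $\pi$ at its initial state, $fv-B$ at its last bound state, and zero between them. Its contribution to $G$ tends to $fv^2$, as before. Any $B$ that keeps $\pi\geq0$ is allowed. If $\pi$ satisfies the proportionality, the limit $P\to\pi/\J_R$ can be taken through positive vectors that satisfy it too.

\subsection{Multi-stage Michaelis--Menten (MM) network}

In the $n$-stage MM scheme, one free state feeds a correct and a wrong branch, each with $n$ bound states. This is the saturating network for $m=1$. Here $\mu_+=\rho$, $v_+=1$ and $v_-=0$, so all dissipation goes to the correct branch. The exact front is
\begin{equation}\label{eq:MM}
\Phi_{1,n}=\Big[1+n\tanh\frac{\Delta\sigma}{2n(1-\eta)}\Big]^{-1}.
\end{equation}
For $\eta\to0$ this is the analogue, with one irreversible step, of the unicyclic bound of ref.~\cite{BaratoFano}.

For $\eta\leq1/2$ the front is unchanged by requiring equal catalysis rates. To see this, let $c=(1+b)/(2N)$ for the correct branch, and take $B=-\eta c$ in eq.~\eqref{eq:tune} for the wrong one. The two last bound states then have $\pi=\rho c$ and $\pi=\eta c$, and the free state has $\pi=(1-2\eta)c\geq0$.

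The numerical fronts of ref.~\cite{Berx} are drawn in the $(\zeta,\F_R)$ plane. Since $\alpha/\rho=1/\zeta-1/\rho$, the optimum at fixed $\zeta$ is approached as $\eta\to0$, and
\begin{equation}\label{eq:MMzeta}
\F_R^{\min}(\zeta)=\Big[1+n\tanh\frac{1/\zeta-1}{n}\Big]^{-1}.
\end{equation}
For $0<\zeta<1$ this lies strictly above the combined estimate $\max\{\zeta,1/(n+1)\}$ used there. For $n=3$ and $\zeta=1/4$, that estimate is $0.25$, whereas the true minimum is $1/(1+3\tanh1)\approx0.304$.

\subsection{Michaelis--Menten network with correlations}

If the kinetics depend on the previous product \cite{Rao}, there are two free states $E_r$ and $E_w$. Each has a one-stage branch for either substrate, and catalysis leads to $E_r$ after a correct product and to $E_w$ after a wrong one. Thus $m=2$, $n=1$ and $1/N(a)=(1+e^{-2a})/2$.

The scheme contains the saturating network for every $\eta$. For $\eta<1/2$ it consists of the loop of correct products at $E_r$ and the alternating cycle $E_r\to E_w\to E_r$. These have $(\mu_+,v_+)=(1-2\eta,1)$ and $(\mu_-,v_-)=(2\eta,1/2)$. At the optimum, $v_\kappa e^{-a_\kappa}$ is the same on all driven branches, so the alternating cycle stays undriven until $a_+=\ln2$. For $\eta>1/2$, the alternating cycle is combined with the undriven loop of wrong products. With independent catalysis rates, the exact front is therefore
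\begin{equation}\label{eq:corr}
\Phi_{2,1}=\begin{cases}
\dfrac12+\dfrac{1-2\eta}{2(1-\eta)}\,e^{-\Delta\sigma/(1-2\eta)}, & \eta<\frac12,\ \ \Delta\sigma\leq(1-2\eta)\ln4,\\[10pt]
\dfrac{2-3\eta+2\cdot16^{-\eta}e^{-\Delta\sigma}}{4(1-\eta)}, & \eta<\frac12,\ \ \Delta\sigma\geq(1-2\eta)\ln4,\\[10pt]
\dfrac14\Big(1+e^{-\Delta\sigma/(2-2\eta)}\Big), & \eta\geq\frac12 .
\end{cases}
\end{equation}

To pass to the $(\zeta,\F_R)$ plane, note that $(1/\zeta,\F_R)$ is an average over the two cycles, weighted by their shares of the correct products. The correct loop contributes the point $\big(1+a,\tfrac12(1+e^{-2a})\big)$ and the alternating cycle the point $\big(2+2a,\tfrac14(1+e^{-2a})\big)$. The wrong loop only increases $1/\zeta$. The front is thus the lower convex envelope of two curves. The tangent to the first at $a=1/2$ has slope $-1/e$ and passes through $(2,1/2)$, where the second begins with slope $-1/4$. Hence
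\begin{equation}\label{eq:corrzeta}
\F_R^{\min}(\zeta)=\begin{cases}
\frac14\big(1+e^{2-1/\zeta}\big), & 0<\zeta\leq\frac12,\\[4pt]
\frac12+\frac1e\big(2-\frac1\zeta\big), & \frac12\leq\zeta\leq\frac23,\\[4pt]
\frac12\big(1+e^{2-2/\zeta}\big), & \frac23\leq\zeta\leq1 .
\end{cases}
\end{equation}

This front also holds with equal catalysis rates. For $\zeta\leq1/2$ the two branches in use are equivalent. For $\zeta>1/2$, eq.~\eqref{eq:occ} gives $\pi=f/2$ on the bound state of the correct loop. Equation~\eqref{eq:tune} with $B=0$ gives the same ratio on the undriven alternating cycle.

The optimal enzyme makes a vanishing fraction of errors for $\zeta\geq2/3$, and alternates strictly for $\zeta\leq1/2$. Between these values the two modes coexist, with $\eta=(2-3\zeta)/(2-2\zeta)$. The change of design noticed near $\zeta\approx0.55$ in ref.~\cite{Berx} falls inside this window.

\subsection{Multi-stage kinetic proofreading}

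With $\nu$ proofreading stages, each substrate $S$ has a chain of bound states $ES_0,\dots,ES_\nu$. The states $ES_1,\dots,ES_\nu$ are also connected to the free state by reversible proofreading transitions. The memory is one and the depth is $\nu+1$, so eq.~\eqref{eq:MM} with $n=\nu+1$ is a lower bound.

This bound is approached when all proofreading rates tend to zero. The ratio of each forward and backward proofreading rate remains free in this limit, so the correct and wrong proofreading cycles can be given equal affinities, as the model requires. Equations~\eqref{eq:MM} and \eqref{eq:MMzeta} with $n=\nu+1$ are therefore the exact fronts for every $\nu$. This includes $\nu=2$, for which no front was computed in ref.~\cite{Berx}.

Suppose finally that proofreading is irreversible and discards $C$ substrates per product. Let $\Delta\widetilde\sigma$ be the entropy production per product of the remaining reversible steps. Reference~\cite{Berx} gives $\F_R\geq(1-\eta)/(1+C+\Delta\widetilde\sigma/2)$. We may treat each discard as one more catalysis step labelled $W$. This changes neither the memory nor the depth, and eq.~\eqref{eq:MM} depends only on the ratio $\sigma_{\rm rev}/\J_R$. It follows that
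\begin{equation}
\F_R\geq\Big[1+(\nu+1)\tanh\frac{\Delta\widetilde\sigma}{2(\nu+1)(1-\eta)}\Big]^{-1}
\end{equation}
for every $C$. At a given entropy production per correct product, discarding substrates does not lower the minimal Fano factor.

\section{Conclusions}

We have found the exact minimum of the Fano factor over all discriminatory networks with given error fraction, reversible entropy production, memory and depth. No inequality in these four quantities can improve on eq.~\eqref{eq:main}. Depth limits how much regularity dissipation can provide within one production route. Memory limits how evenly errors can be spaced, through the best rational approximations to the accuracy. Two production cycles always suffice to reach the optimum.

For the MM, correlated MM and proofreading schemes, the result replaces numerical Pareto fronts by closed formulas. It also shows that the change of design in the correlated scheme is a coexistence of two production modes.

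The bound holds at all observation times, while its optimality concerns long times and is in general attained as a limit. A particular network that does not contain the saturating one may have a higher front. We have also allowed the reversible rates for the two substrates to vary independently. Fixing their ratios by a molecular discrimination factor leaves eq.~\eqref{eq:main} valid but may raise the front. Determining it under that constraint, or under time-dependent driving, remains open.

\end{document}
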